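\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A sum of two nilpotent Lie algebras is solvable]
{A sum of two nilpotent Lie algebras is solvable in characteristic $\ne 2$:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Kegel \cite{Keg} asked whether a Lie ring has to be solvable if it is the sum of
two nilpotent subrings. For finite-dimensional Lie algebras the answer is known.
It is affirmative in characteristic zero (Goto \cite{Got}) and negative in
characteristic $2$ (Petravchuk \cite{Pet}). After partial results of Kostrikin
\cite{Kos} and others, an affirmative answer was obtained by Zusmanovich
\cite{Zus} in characteristic $p>5$, and by Panyukov \cite{Pan} in characteristic
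$p>2$. This note gives one short proof for all the affirmative cases.

\begin{theorem}
Let $L$ be a finite-dimensional Lie algebra over a field $K$ of characteristic
different from $2$. If $L=A+B$, where $A$ and $B$ are nilpotent subalgebras, then
$L$ is solvable.
\end{theorem}

The proof in \cite{Zus} rests on Block's description of semisimple algebras,
Weisfeiler's theory of solvable maximal subalgebras, a cohomological study of
filtered deformations, and Demushkin's conjugacy results. The proof below needs
only Engel's theorem and the Fitting decomposition. Its point is to find an element
$a$ such that $\ad a$ has no eigenvalues other than $0$ and $1$. Since $1+1$ is not
an eigenvalue, the generalized eigenspace for $1$ is then an abelian ideal.

The reduction to a minimal counterexample is the one used in \cite{Kos} and
\cite{Zus}. Lemma~\ref{ideal} is the Lie form of a familiar device from the theory
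of factorized groups (see \cite{AFG}). The splitting $t=t_0+t_1$ in
Lemma~\ref{nil} comes from the usual argument that a nilpotent Lie algebra has no
first cohomology in a module without zero weight (cf. \cite{Dix}). Sums of two
Cartan subalgebras are studied in \cite{Pan2}. I have not had access to the text of
Panyukov's two-page note \cite{Pan}, so I cannot compare the two proofs step by
step, and they may have ideas in common.

Extension of the ground field affects neither nilpotency nor solvability, so let
$K$ be algebraically closed. Write $V^\lambda(h)$ for the generalized eigenspace of
an operator $h$ on $V$ with eigenvalue $\lambda$. For $x\in L$ we abbreviate
$L^\lambda(\ad x)$ to $L^\lambda(x)$, and recall that
\begin{equation}\label{grading}
[L^\lambda(x),L^\mu(x)]\subseteq L^{\lambda+\mu}(x).
\end{equation}
We use three textbook facts about a finite-dimensional module $V$ over a nilpotent
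Lie algebra $H$. They hold in every characteristic (see \cite[Chapter II]{Jac} and
\cite[Chapter VII, \S 1]{Bou}).
\begin{itemize}
\item[(a)] (Engel) If $V\ne0$ and every element of $H$ acts nilpotently on $V$, then
$H$ annihilates some nonzero vector, and $HV\ne V$.
\item[(b)] For $h\in H$ and $\lambda\in K$, the subspace $V^\lambda(h)$ is a
submodule.
\item[(c)] (Fitting) $V=V_0\oplus V_1$, where $V_0$ and $V_1$ are submodules, every
element of $H$ acts nilpotently on $V_0$, and some element of $H$ acts invertibly on
$V_1$.
\end{itemize}
In (c), $V_1$ is the sum of the weight spaces of nonzero weight. On each of them
$\det h$ is a nonzero polynomial function of $h\in H$, and an invertible element
exists because $K$ is infinite.

Suppose now that the theorem is false, and take a counterexample $L=A+B$ of minimal
dimension. Enlarging $A$ and $B$, we may assume that both are maximal among
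nilpotent subalgebras. All proper quotients of $L$ are solvable, so $L$ has no
nonzero solvable ideals. Fix a minimal ideal $N$ of $L$. The subalgebra $A+N$ is not
solvable, and it is the sum of the nilpotent subalgebras $A$ and $B\cap(A+N)$. Hence
it is all of $L$. The same applies to $B+N$, so
\begin{equation}\label{supplement}
L=A+N=B+N.
\end{equation}
Our assumptions so far are symmetric in $A$ and $B$, and the first two lemmas remain
valid with $A$ and $B$ interchanged.

\begin{lemma}\label{ideal}
Let $X\subseteq Y$ be subspaces of $L$ with $[A,X]\subseteq X$ and
$[B,Y]\subseteq Y$. Then the ideal generated by $X$ lies in $Y$.
\end{lemma}

\begin{proof}
The subspace $X+[L,X]$ is $A$-invariant by the Jacobi identity. It equals $X+[B,X]$,
so it lies in $Y$. Replace $X$ by this subspace and repeat.
\end{proof}

\begin{lemma}\label{cartan}
$A$ is its own normalizer in $L$.
\end{lemma}

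\begin{proof}
Since $L=A+B$, it is enough to show that an element $b\in B$ with
$[b,A]\subseteq A$ belongs to $A$. For large $n$ we have $(\ad b)^nB=0$, and so
$$
X:=\bigoplus_{\lambda\ne0}L^\lambda(b)=(\ad b)^nL=(\ad b)^nA\subseteq A.
$$
By (b), $X$ is $B$-invariant. By Lemma~\ref{ideal}, with $A$ and $B$ interchanged,
the ideal generated by $X$ lies in $A$. This ideal is nilpotent, hence zero. Thus
$\ad b$ is nilpotent. On each factor of the lower central series of $A$, the
subalgebra $A$ acts trivially and $b$ acts nilpotently. Therefore $A+Kb$ is a
nilpotent subalgebra, and $b\in A$ by the maximality of $A$.
\end{proof}

\begin{lemma}\label{invertible}
Some element of $A$ or of $B$ acts invertibly on $N$.
\end{lemma}

\begin{proof}
Suppose that no element of $A$ does. By (c) and (a), there is a nonzero $z\in N$
with $[A,z]=0$. The subspace $X=[L,z]=[B,z]$ is $A$-invariant by the Jacobi
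identity, and it is nonzero because $L$ has no center. It lies in the $B$-invariant
subspace $Y=[B,N]$ of $N$. Lemma~\ref{ideal} and the minimality of $N$ give
$[B,N]=N$. So in the Fitting decomposition $N=N_0\oplus N_1$ relative to $B$ we have
$[B,N_0]=N_0$. By (a), $N_0=0$, and (c) provides the required element of $B$.
\end{proof}

Interchanging $A$ and $B$ if necessary, fix $b\in B$ acting invertibly on $N$.

\begin{lemma}\label{nil}
Every element of $A$ acts nilpotently on $L$.
\end{lemma}

\begin{proof}
Let $t$ be the operator on $L$ that acts on each $L^\lambda(b)$ as multiplication by
$\lambda$. By (\ref{grading}), $t$ is a derivation. We have $t(B)=0$ since
$B\subseteq L^0(b)$, and $t(N)=N$ by the choice of $b$. Therefore
$$
t(A)=t(A+B)=t(N+B)=N.
$$
In the semidirect sum $L\oplus Kt$ this reads $[A,t]=N$. In particular,
$V=N\oplus Kt$ is an $A$-module with $[A,V]=N$. Let $V=V_0\oplus V_1$ be its Fitting
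decomposition, and write $t=t_0+t_1$ accordingly.

By (c), $V_1=[A,V_1]\subseteq N$. So every $v\in V_1$ has the form $[x,t]$ with
$x\in A$, and comparing components gives $v=[x,t_1]$. In other words,
$$
V_1=[A,t_1].
$$
In particular, there is $a\in A$ with $[a,t_1]=t_1$. The subspace $V^1(\ad a)$
contains $t_1$ and is $A$-invariant by (b), so it contains all of $V_1$. On the
other hand, $a$ acts nilpotently on $V_0$, and also on $L/N$, which is a nilpotent
algebra by (\ref{supplement}). Hence $\ad a$ has no eigenvalues on $L$ other than
$0$ and $1$:
$$
L=L^0(a)\oplus L^1(a),\qquad V_1\subseteq L^1(a).
$$
As $2\ne0$ in $K$, we have $L^2(a)=0$, and (\ref{grading}) shows that $L^1(a)$ is an
abelian ideal of $L$. It must be zero, so $V_1=0$. Thus every element of $A$ acts
nilpotently on $N\subseteq V_0$, as well as on $L/N$, and hence on $L$.
\end{proof}

By Lemma~\ref{nil} and (a), $A$ annihilates a nonzero vector of the nonzero module
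$L/A$. This contradicts Lemma~\ref{cartan}, and the theorem is proved.

\begin{remark}
The characteristic entered only through the equality $L^2(a)=0$, and Petravchuk's
example shows this step failing in characteristic $2$. As presented in
\cite[\S 2]{Zus2}, the example is the five-dimensional $2$-envelope of the simple
algebra with multiplication $[e_{-1},e_0]=e_{-1}$, $[e_0,e_1]=e_1$,
$[e_{-1},e_1]=e_0$. The operator $\ad e_0$ has only the eigenvalues $0$ and $1$, but
its eigenspace $\langle e_{-1},e_1\rangle$ is not abelian.
\end{remark}

Part of the argument does survive in characteristic $2$: over any field, a nonzero
finite-dimensional Lie algebra with $L=[L,L]$ is not a sum of two nilpotent
subalgebras. Indeed, after extending the field and passing to a quotient, we may
assume that $L$ is simple and $K$ is algebraically closed. The proof of
Lemma~\ref{invertible} uses only that $L=A+B$ has no center and that $N$ is a
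minimal ideal, so it applies to $N=L$. It gives an element $x$ with $\ad x$
invertible on $L$, which is impossible since $[x,x]=0$.

\renewcommand{\refname}{Literature cited}
\end{document}
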